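\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\uf}{\mathrm{uf}}
\newcommand{\pr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\thesubsection}{\arabic{section}.\alph{subsection}}

\title{Rigidity of the potential for flag varieties $G/P$\\ and cluster Fano varieties}
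\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I show that the Gross--Hacking--Keel--Kontsevich potential of a flag variety $G/P$ is a rigid maximally mutable Laurent polynomial, in every Lie type and every seed. Its coefficients are therefore forced by its Newton polytope and the exchange matrix. This follows from a theorem on cluster Fano varieties $Y$: the filtration of functions on the mirror by dilates of the Newton polytope is the filtration of the theta basis by log discrepancy over $Y$. In particular, the polytope and the exchange matrix determine the potential exactly when $Y$ is terminal along its boundary.
\end{abstract}

\section{Introduction}

Magee \cite{Mag} computes the potential $W$ of \cite{GHKK} for $\mathrm{SL}_n/U$ and recovers the Gelfand--Tsetlin cone from it. Here I go in the opposite direction, for all flag varieties, and recover the potential from its polyhedron.

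A \emph{Fano polytope} is a lattice polytope with primitive vertices and with the origin in its interior. Call a Laurent polynomial \emph{normalized} if it has constant term $0$ and coefficient $1$ at each vertex of its Newton polytope. A \emph{mutation} \cite{ACGK} is a substitution $X^u\mapsto X^uF^{\pr{h,u}}$, where $h$ is a primitive linear form and $F$ is a Laurent polynomial with exponents in $h^\perp$. A Laurent polynomial \emph{admits} the mutation if its image is again Laurent. A normalized $f$ with nonnegative integer coefficients and Fano Newton polytope is \emph{rigid maximally mutable} if no other normalized Laurent polynomial with the same polytope admits all the mutations that $f$ admits. Coates, Kasprzyk, Pitton and Tveiten \cite{CKPT} conjecture that such polynomials correspond to terminal Fano varieties with a toric degeneration.

\begin{theorem}\label{thm:flag}
Let $G$ be a simply connected complex simple group, $P$ a proper parabolic subgroup, and $W$ the potential of $G/P$. In every seed:
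\begin{enumerate}
\item $W$ is normalized, its Newton polytope $\Delta$ is Fano, and $G/P$ degenerates to the toric variety of the fan over the faces of $\Delta$;
\item $W$ is the only normalized Laurent polynomial with Newton polytope $\Delta$ that remains Laurent in the adjacent seeds.
\end{enumerate}
In particular, $W$ is rigid maximally mutable.
\end{theorem}

The reason is that $G/P$ is smooth. A \emph{cluster Fano variety} (Definition~\ref{def:fano}) is a Fano compactification $Y$ of a cluster variety $\cA$ by an anticanonical divisor $D$. I require that the components of $D$ have optimized seeds and that cluster monomials generate some multiple of $D$ as a line bundle. The theta functions $\vartheta_\nu$ on the mirror $\cX$ are indexed by certain valuations $\nu$ of $\C(Y)$. Write $a(\nu)$ for the log discrepancy of $\nu$ over $Y$.

\begin{theorem}\label{thm:main}
Let $Y$ be a cluster Fano variety, and let $\Delta$ be the Newton polytope of its potential in any seed. For every real $t\ge0$,
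\[
\{g\in\cO(\cX):\Newt g\subset t\Delta\}=\bigoplus_{a(\nu)\le t}\C\,\vartheta_\nu .
\]
\end{theorem}

\begin{cor}\label{cor:terminal}
For a cluster Fano variety $Y$ and any seed, the following are equivalent.
\begin{enumerate}
\item The potential is the only normalized Laurent polynomial with Newton polytope $\Delta$ that remains Laurent in the adjacent seeds.
\item Every exceptional divisor over $Y$ with center in $D$ has log discrepancy greater than $1$.
\end{enumerate}
If $Y\setminus D$ is smooth, the second condition says that $Y$ is terminal.
\end{cor}

\begin{remark}
Rigid maximally mutable polynomials were classified in two variables in \cite{KNP,CKPT}, and studied by computer in three variables in \cite{CKPT}. With no unfrozen indices, Corollary~\ref{cor:terminal} is the lattice point criterion for a toric Fano variety to be terminal. For the Gelfand--Tsetlin potential in type $A$, rigidity already follows from terminality of the toric degeneration \cite{BCKS}. In general $W$ has terms away from the vertices, and their coefficients must be determined; see Example~\ref{ex:g2}.

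Toric degenerations from seeds are due to \cite{GHKK}. For flag varieties they are developed in \cite{RW,FO,CKKP}, and I claim no novelty for them. Lemma~\ref{lem:pairing} is the elementary case of theta reciprocity and valuative independence. It goes back to \cite[Section 9]{GHKK}, and Cheung, Magee, Mandel and Muller \cite{CMMM} prove much more general versions. Lemma~\ref{lem:line} adapts Magee's construction of optimized seeds.
\end{remark}

\begin{remark}
These results do not prove the conjecture of \cite{CKPT} in general, and I make no assertion about quantum periods. They also fall short of the main open problem on the lattice points of these polyhedra, tensor product saturation in type $E$. Saturation is known in types $A$ and $D$ \cite{KT,OAI}.
\end{remark}

\section{Cluster Fano varieties}

This section proves Theorem~\ref{thm:main} and Corollary~\ref{cor:terminal}. No Lie theory is involved.

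\subsection{Overview of tropical points and theta functions}

Let $I$ be a set of size $n$, with a subset $I_\uf$ of unfrozen indices. Let $B=(b_{ik})$ be an integer $I\times I_\uf$ matrix with skew-symmetrizable principal part. Throughout, $B$ has full column rank and admits a reddening sequence. Each seed has coordinates $A_i$ on $\cA$ and $X_i$ on $\cX$, and mutation at $k$ is given by
\begin{gather*}
A_kA_k'=\prod_iA_i^{[b_{ik}]_+}+\prod_iA_i^{[-b_{ik}]_+},\\
X_k'=X_k^{-1},\qquad X_i'=X_iX_k^{[b_{ik}]_+}(1+X_k)^{-b_{ik}}\quad(i\ne k).
\end{gather*}
Put $\hat y_k=\prod_iA_i^{b_{ik}}$. The rings $\cO(\cA)$ and $\cO(\cX)$ consist of the functions that are Laurent in every seed. By \cite[Section 3]{GHK}, a function belongs to $\cO(\cX)$ as soon as it is Laurent in one seed and in the seeds adjacent to it. Up to a monomial change of variables, passing to an adjacent seed of $\cX$ is a mutation in the sense of the introduction, with $F$ a power of $1+X_k$.

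A vector of real weights on the coordinates of a seed defines a monomial valuation. Its value on a Laurent polynomial is the least weight of a term. Such a valuation is monomial in every other seed as well, since the initial forms of the mutated coordinates are again algebraically independent. These valuations form the tropical spaces $\cA(\R^T)$ and $\cX(\R^T)$. I use $\nu$ for points of the first and $m$ for points of the second. A seed identifies each space with $\R^I$, and $\pr{\nu,m}$ is the dot product in that seed. Changes of seed are piecewise linear homeomorphisms whose pieces lie in $\mathrm{GL}_n(\Z)$.

A seed is \emph{optimized} for $\nu$ if $\nu(\hat y_k)\ge0$ for all $k\in I_\uf$. It is optimized for $m$ if $m(X_k)\ge0$ for all $k\in I_\uf$. The following collects what I need from \cite[Theorem 0.3, Proposition 0.14 and Sections 6--8]{GHKK}. See \cite{Qin} for the basis statement with arbitrary full rank coefficients.

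\begin{theorem}[Gross--Hacking--Keel--Kontsevich]\label{thm:ghkk}
There are bases $\{\theta_m\}_{m\in\cX(\Z^T)}$ of $\cO(\cA)$ and $\{\vartheta_\nu\}_{\nu\in\cA(\Z^T)}$ of $\cO(\cX)$ with the following properties.
\begin{enumerate}
\item In every seed, $\theta_m/A^m$ is a polynomial in the $\hat y_k$, and $\vartheta_\nu/X^\nu$ is a polynomial in the unfrozen $X_k$. Both have nonnegative integer coefficients and constant term $1$.
\item In a seed optimized for $m$, we have $\theta_m=A^m$. In a seed optimized for $\nu$, we have $\vartheta_\nu=X^\nu$, and $X^\nu$ occurs in no other $\vartheta_{\nu'}$.
\item If $0\ne g\in\cO(\cX)$ and $\theta_{m''}$ occurs in $\theta_m\theta_{m'}$, then $m''(g)\ge m(g)+m'(g)$.
\end{enumerate}
\end{theorem}

The last clause of (2) reflects a basic property of broken lines. If the final exponent lies in the closure of the chamber containing the endpoint, then the final segment, traced backwards, never leaves that chamber. So the line has not bent. The functions $\theta_m=A^m$ in (2) are the \emph{cluster monomials}; frozen variables may have negative exponents in them.

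\begin{lemma}\label{lem:pairing}
Let $\nu$ and $m$ denote integer tropical points.
\begin{enumerate}
\item If $\nu$ has an optimized seed, then $\nu\big(\sum c_m\theta_m\big)=\min_{c_m\ne0}m(\vartheta_\nu)$.
\item If $m$ has an optimized seed, then $m\big(\sum c_\nu\vartheta_\nu\big)=\min_{c_\nu\ne0}\nu(\theta_m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), work in a seed optimized for $\nu$. Then $m(\vartheta_\nu)=\pr{\nu,m}$, and every term of $\theta_m$ has weight at least $\pr{\nu,m}$. This gives the inequality $\ge$.

Write $m'\preceq m$ if $m-m'\in B\,\Z_{\ge0}^{I_\uf}$. This is a partial order because $B$ has full rank. Among the $m$ with $c_m\neq0$ and with $\pr{\nu,m}$ least, choose one that is minimal for $\preceq$. If $A^m$ occurs in $\theta_{m'}$ and $c_{m'}\ne0$, then $m'\preceq m$ and $\pr{\nu,m'}\le\pr{\nu,m}$, so $m'=m$. Thus $A^m$ does not cancel, and equality holds.

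The proof of (2) is the same, with the $X_k$ in place of the $\hat y_k$.
\end{proof}

\subsection{The potential and its polytope}

The form $\Omega=\bigwedge_i d\log A_i$ is independent of the seed up to sign. As for any torus, it has at most a simple pole along each prime divisor of each normal birational model. The divisors where it does have a pole are the toric ones, whose valuations are the primitive points of $\cA(\Z^T)$ \cite[Section 1]{GHK}.

\begin{defn}\label{def:fano}
A \emph{cluster Fano variety} is a normal projective variety $Y$ with $\C(Y)=\C(\cA)$ such that:
\begin{enumerate}
\item[(F1)] $D=-\dv\Omega$ is effective, $\Q$-Cartier and ample, and $\cO(Y\setminus D)=\cO(\cA)$;
\item[(F2)] for each component $D_j$ of $D$, the valuation $\nu_j=\ord_{D_j}$ has an optimized seed;
\item[(F3)] for some $k_0>0$, the divisor $k_0D$ is Cartier and the cluster monomials in $H^0(Y,k_0D)$ have no base point.
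\end{enumerate}
Its \emph{potential} is $W=\sum_jW_j$, where $W_j=\vartheta_{\nu_j}$.
\end{defn}

The divisor $D$ is reduced. Since $K_Y=\dv\Omega=-D$, a prime divisor $E$ over $Y$ has log discrepancy
\begin{equation}\label{eq:disc}
a(E)=1+\ord_E\Omega+\ord_ED.
\end{equation}
Log discrepancy extends homogeneously to multiples of divisorial valuations, with $a(0)=0$. So $a(\nu)=\nu(D)$ on $\cA(\Z^T)$. For $0\ne f\in H^0(Y,k_0D)$, it follows that
\begin{equation}\label{eq:center}
\nu(f)\ge-k_0\,a(\nu),
\end{equation}
with equality if the section $f$ does not vanish identically on the center of $\nu$.

Every nonzero $\nu\in\cA(\Z^T)$ has its center in $D$. Otherwise it would be nonnegative on $\cO(\cA)$, whereas $\nu(\theta_m)\le\pr{\nu,m}<0$ for a suitable $m$.

Fix a seed. Let $\Delta$ be the convex hull of the polytopes $\Newt W_j$, and set
\[
\Pi=\{m\in\cX(\R^T):m(W_j)\ge-1\text{ for all }j\}.
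\]
In the chosen seed, $\Pi=\{m:\pr{u,m}\ge-1\text{ for all }u\in\Delta\}$.

\begin{prop}\label{prop:polytope}
The polytope $\Delta$ is Fano, and $Y$ degenerates to the toric variety of the fan over its faces. Each vertex of $\Delta$ occurs in exactly one $W_j$, with coefficient $1$, and each $W_j$ contains a vertex of $\Delta$. No $W_j$ has a constant term. In particular, $W$ is normalized and $\Newt W=\Delta$.
\end{prop}

\begin{proof}
By (F1), $H^0(Y,kD)$ consists of the $f\in\cO(\cA)$ with $\nu_j(f)\ge-k$ for all $j$. Lemma~\ref{lem:pairing}(1) gives
\begin{equation}\label{eq:sections}
H^0(Y,kD)=\bigoplus_{m\in k\Pi\cap\Z^I}\C\,\theta_m .
\end{equation}
These spaces are finite dimensional, so the rational polyhedron $\Pi$ is bounded. Hence $0$ is interior to $\Delta$. Refine $\preceq$ to a translation invariant total order and take least exponents. The resulting value semigroup of $\bigoplus_kH^0(Y,kD)$ consists of the lattice points in the cone over $\Pi$. It is finitely generated, which gives the degeneration \cite{And}.

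Next, every vertex of $\Newt W_j$ has coefficient $1$. Indeed, such a vertex is the exponent of the leading term for some $m$ whose coordinates are linearly independent over $\Q$. The coordinates of $m$ have this property in every seed. Thus $1+X_k$ always has a monomial with coefficient $1$ as its leading term, and mutation preserves leading coefficients. In an optimized seed, $W_j$ is a monomial with coefficient $1$.

For a vertex $u$ of $\Delta$, let $r_u\ge1$ be the number of $W_j$ in which it occurs. Let $c_u\geq1$ be the greatest common divisor of its coordinates. Let $F_u$ be the dual facet of $\Pi$, with volume normalized by the lattice $u^\perp\cap\Z^I$. Cutting $\Pi$ into pyramids with apex $0$ gives
\begin{equation}\label{eq:pyramids}
\frac{D^n}{(n-1)!}=n\vol\Pi=\sum_u\frac{\vol F_u}{c_u}.
\end{equation}
For large and divisible $k$, the restriction $H^0(Y,kD)\to H^0(D_j,kD)$ is surjective. By Lemma~\ref{lem:pairing}(1), its rank is the number of lattice points $m\in k\Pi$ with $m(W_j)=-k$. These points fill a union of faces, which includes $kF_u$ exactly when $u$ occurs in $W_j$. Comparing leading terms,
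\[
\frac{D^{n-1}\cdot D_j}{(n-1)!}=\sum_{u\text{ occurs in }W_j}\vol F_u .
\]
The left side is positive, so each $W_j$ contains a vertex. Summing over $j$ and using \eqref{eq:pyramids} gives $\sum_ur_u\vol F_u=\sum_u\vol F_u/c_u$. Therefore $r_u=c_u=1$ for all $u$.

Finally, every seed is optimized for $\nu=0$, so Theorem~\ref{thm:ghkk}(2) shows that $W_j$ has no constant term.
\end{proof}

\subsection{Newton polytopes and log discrepancies}

By polarity, for nonzero $g\in\cO(\cX)$,
\begin{equation}\label{eq:polar}
\Newt g\subset t\Delta\quad\Longleftrightarrow\quad m(g)\ge-t\ \text{ for all }m\in\Pi.
\end{equation}
The right side makes no reference to a seed. We may therefore test each cluster monomial in a seed that contains it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $g=\sum c_\nu\vartheta_\nu$ has $\Newt g\subset t\Delta$, and let $c_\nu\ne0$. By (F3), some cluster monomial $\theta_m\in H^0(Y,k_0D)$ does not vanish identically on the center of $\nu$. By \eqref{eq:sections}, $m\in k_0\Pi$. Now \eqref{eq:center}, Lemma~\ref{lem:pairing}(2) and \eqref{eq:polar} give
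\[
-k_0\,a(\nu)=\nu(\theta_m)\ge m(g)\ge-k_0t.
\]
So $a(\nu)\le t$.

For the other inclusion, fix $\nu$ and define
\[
\varphi\Big(\sum c_m\theta_m\Big)=\min_{c_m\ne0}m(\vartheta_\nu),\qquad \varphi(0)=+\infty.
\]
Then $\varphi(f+f')\ge\min\{\varphi(f),\varphi(f')\}$, and Theorem~\ref{thm:ghkk}(3) gives $\varphi(ff')\ge\varphi(f)+\varphi(f')$. Put $R_l=H^0(Y,lk_0D)$. For a cluster monomial $\theta_m\in R_1$, Lemma~\ref{lem:pairing}(2) and \eqref{eq:center} give
\[
\varphi(\theta_m)=m(\vartheta_\nu)=\nu(\theta_m)\ge-k_0\,a(\nu).
\]
These cluster monomials generate the ample line bundle $\cO(k_0D)$, so $\bigoplus_lR_l$ is a finite module over the algebra they generate. Hence there is a constant $C$ with
\[
\varphi(f)\ge-lk_0\,a(\nu)-C\qquad\text{for all }l\text{ and all }f\in R_l.
\]
Let $m\in\Pi$ be rational, and apply this to $f=\theta_{lk_0m}$ for divisible $l$. Dividing by $lk_0$ and letting $l\to\infty$ gives $m(\vartheta_\nu)\ge-a(\nu)$. By continuity this holds on all of $\Pi$, so $\Newt\vartheta_\nu\subset a(\nu)\Delta$.
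\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:terminal}]
Assume (2). A nonzero $\nu\in\cA(\Z^T)$ is a positive integer multiple of $\ord_E$ for some $E$ with center in $D$. So $a(\nu)\le1$ forces $\nu$ to be one of the $\nu_j$. Let $g$ be a polynomial with the properties in (1). It lies in $\cO(\cX)$, so Theorem~\ref{thm:main} gives $g=c_0+\sum_jc_jW_j$. By Proposition~\ref{prop:polytope}, the constant term of $g$ is $c_0$, and each $c_j$ is the coefficient of a vertex. Hence $g=W$.

Conversely, suppose $E$ is exceptional, with center in $D$ and $a(E)\le1$. Since $\ord_ED>0$, equation \eqref{eq:disc} shows that $\Omega$ has a pole along $E$. Thus $\nu=\ord_E$ is an integer tropical point, different from $0$ and from every $\nu_j$. Theorem~\ref{thm:main} gives $\Newt\vartheta_\nu\subset\Delta$, and $\vartheta_\nu$ has no constant term.

Suppose a vertex $u$ of $\Delta$ occurs in $\vartheta_\nu$, and let $W_j$ be the summand containing $u$. Then $m(\vartheta_\nu)=m(W_j)$ on the open cone over the interior of $F_u$. Pass to a seed optimized for $\nu_j$. There $m(\vartheta_\nu)=\pr{\nu_j,m}$ on an open set, so $X^{\nu_j}$ occurs in $\vartheta_\nu$. This contradicts Theorem~\ref{thm:ghkk}(2). So $W+\vartheta_\nu$ is a second normalized element of $\cO(\cX)$ with Newton polytope $\Delta$, and (1) fails.
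\end{proof}

\section{Flag varieties $G/P$}

Since $G/P$ is smooth, Theorem~\ref{thm:flag} will follow once (F1)--(F3) are checked. Each condition has its own subsection.

\subsection{$G/P$ as a compactification of a cluster variety}

Let $U\subset B_+\subset P$ be a maximal unipotent subgroup and a Borel subgroup. Write $\alpha_i$ and $\omega_i$ for the simple roots and fundamental weights, and $c_{ji}=\pr{\alpha_i,\alpha_j^\vee}$. Let $\Delta_{\gamma,\delta}$ be the generalized minor attached to two extremal weights of an irreducible representation. Factor the longest Weyl group element as $w_0=ww_P$, where $w_P$ is the longest element for $P$. The big cell of $G/P$ is identified with $U/(U\cap wUw^{-1})$ by $u\mapsto uwP$. I regard its functions as functions on $U$.

Choose a reduced word $(i_1,\dots,i_n)$ for $w$, and put $w_{\le k}=s_{i_1}\cdots s_{i_k}$. Let $k^-$ and $k^+$ be the previous and next positions carrying the letter $i_k$. Let $j(k)$ be the last position before $k$ carrying the letter $j$. The seed of the word has variables
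\[
A_k=\Delta_{\omega_{i_k},\,w_{\le k}\omega_{i_k}},
\]
and $k$ is frozen when $k^+$ does not exist. With the convention that a variable with a nonexistent index is $1$, the exchange matrix is given by
\begin{equation}\label{eq:yhat}
\hat y_k=\frac{z_k}{z_{k^+}},\qquad z_k=A_kA_{k^-}\prod_{j\ne i_k}A_{j(k)}^{\,c_{j,i_k}}.
\end{equation}
The variable of largest index in $\hat y_k$ is $A_{k^+}$, with exponent $-1$. So this matrix has full rank.

I use the following facts, which hold for any Weyl group element $w$. They are due to \cite{GLS} in simply laced type, and to \cite{GY,SW} in general.
\begin{enumerate}
\item[(a)] The $A_k$ are distinct primes in the coordinate ring of the Schubert cell, and inverting the frozen ones gives $\cO(\cA)$.
\item[(b)] The seeds of all reduced words are mutation equivalent, and each has a reddening sequence.
\item[(c)] For each $h$, the nonconstant minors $\Delta_{w_{\le h}\omega_j,\,w\omega_j}$ belong to a common cluster.
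\end{enumerate}

Let $E_i$ be the Schubert divisors of $G/P$, indexed by the simple roots outside the Levi subgroup. For frozen $f$, let $Z_f$ be the closure of the divisor $A_f=0$ in the big cell.

\begin{prop}\label{prop:F1}
On $G/P$ we have $-\dv\Omega=\sum_fZ_f+\sum_iE_i$, and (F1) holds.
\end{prop}

\begin{proof}
Parametrize the big cell by $x_{i_1}(t_1)\dot s_{i_1}\cdots x_{i_n}(t_n)\dot s_{i_n}P$, where the $x_i$ are the simple root subgroups. Then $A_k$ is the minor $\Delta_{\omega_{i_k},\omega_{i_k}}$ of the product of the first $k$ factors. So $A_k$ equals $\pm t_kA_{k^-}$ plus a polynomial in $t_1,\dots,t_{k-1}$. The Jacobian of the $A_k$ is therefore the product of the unfrozen variables, up to sign, and
\begin{equation}\label{eq:omega}
\Omega=\pm\frac{dt_1\wedge\dots\wedge dt_n}{\prod_{f\text{ frozen}}A_f}.
\end{equation}
Hence $-\dv\Omega=\sum Z_f+\sum n_iE_i$ for some integers $n_i$. The complement of the $Z_f$ and $E_i$ is the open projected Richardson stratum, whose reduced boundary is anticanonical \cite[Section 5]{KLS}. The $E_i$ form a basis of the Picard group, so all $n_i$ equal $1$. Ampleness of $-K_{G/P}$ and fact (a) now give (F1).
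\end{proof}

\subsection{Optimized seeds}

\begin{lemma}\label{lem:line}
Let $v_0$ be frozen and $v_1,\dots,v_r$ unfrozen. For $0\le p\le r$ and $1\le q\le r$, suppose that $b_{v_p,v_q}$ is $-1$ if $p=q-1$, is $1$ if $p=q+1$, and is $0$ otherwise. Suppose also that for every other unfrozen $k$,
\[
S_q(k):=b_{v_0,k}+\dots+b_{v_q,k}\ge0\qquad(0\le q\le r).
\]
Then mutating at $v_1,\dots,v_r$ in order makes row $v_0$ nonnegative. The final coordinate $X_{v_0}$ equals $\sum_{q=0}^rX_{v_0}\cdots X_{v_q}$ in the initial seed.
\end{lemma}

\begin{proof}
For $r=0$ there is nothing to prove. Otherwise mutate at $v_1$. For $k\ne v_1$,
\[
b'_{v_0,k}=b_{v_0,k}+\min(0,b_{v_1,k}),\qquad b'_{v_2,k}=b_{v_2,k}+\max(0,b_{v_1,k}),
\]
and rows $v_3,\dots,v_r$ are unchanged. So $v_0,v_2,\dots,v_r$ satisfy the first hypothesis. For $k$ outside the original line, their partial sums are $\min(S_0,S_1),S_2,\dots,S_r$. For $k=v_1$, they are $1,0,\dots,0$. Induction therefore applies. The last assertion follows from
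\[
X'_{v_0}=X_{v_0}(1+X_{v_1}),\qquad X'_{v_0}X'_{v_2}=X_{v_0}X_{v_1}X_{v_2}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:F2}
Each $Z_f$ and each $E_i$ has an optimized seed.
\end{prop}

\begin{proof}
In every seed, $\ord_{Z_f}$ has value $1$ on $A_f$ and $0$ on the other variables. So we must make row $f$ nonnegative. Let $f=v_0>v_1>\dots>v_r$ be the positions of the letter $j=i_f$. The first hypothesis of Lemma~\ref{lem:line} is immediate from \eqref{eq:yhat}. If $i_k\ne j$, the variables of letter $j$ enter $\hat y_k$ through the factor
\[
\big(A_{j(k^+)}/A_{j(k)}\big)^{|c_{j,i_k}|}.
\]
The numerator has index at least that of the denominator. So each $S_q(k)$ is $0$ or $|c_{j,i_k}|$, and the lemma applies.

Now let $\nu=\ord_{E_i}$, and define $p$ by $\alpha_p=-w_0\alpha_i$. The curves $t\mapsto ux_p(t)w_0B_+$ are the general fibers of the $\mathbb P^1$-bundle on $G/B_+$ attached to $\alpha_i$. The pullback of $E_i$ meets them transversally at $t=\infty$. Hence
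\[
\nu(A_k)=-\deg_tA_k(ux_p(t))=\min\big(0,\pr{w_{\le k}\omega_{i_k},\alpha_p^\vee}\big).
\]
Since $w\omega_i=-\omega_p$, we can choose a reduced word for $w$ that starts with $p$. For this word all the pairings above are nonpositive, so $\nu(A_k)=\pr{w_{\le k}\omega_{i_k},\alpha_p^\vee}$. Pair $\alpha_p^\vee$ with the identity
\[
w_{\le k}\omega_{i_k}+w_{\le k-1}\omega_{i_k}+\sum_{j\ne i_k}c_{j,i_k}\,w_{\le k}\omega_j=0.
\]
For $k>1$ this gives $\nu(z_k)=0$, because a letter $j$ that has not yet appeared differs from $p$ and contributes $\pr{\omega_j,\alpha_p^\vee}=0$. Also $\nu(z_1)=\nu(A_1)=-1$. By \eqref{eq:yhat}, $\nu(\hat y_k)\le0$ for every unfrozen $k$.

The matrix $-B$ has a reddening sequence, obtained by running one for $B$ backwards. The functions $\hat y_k^{-1}$ mutate as $Y$-variables for $-B$, and their initial valuations are nonnegative. By the separation formula \cite{FZ}, their later valuations are computed by $c$-vectors. At the end of the reddening sequence all $c$-vectors are nonpositive. In that seed $\nu(\hat y_k)\ge0$ for all $k$.
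\end{proof}

\subsection{Extremal Pl\"ucker coordinates and rigidity}

Let $\lambda$ be the dominant weight of the anticanonical bundle of $G/P$. It is fixed by $w_P$, so $w\lambda=w_0\lambda$. I need three facts on cluster variables.
\begin{enumerate}
\item[(d)] If the $F$-polynomial of a cluster variable does not involve $\hat y_k$, then that variable shares a cluster with $A_k$ \cite{FG}.
\item[(e)] If every two variables in a set share a cluster, then the whole set lies in one cluster \cite{CL}.
\item[(f)] The seeds containing a given set of variables are connected by mutations that preserve these variables \cite{CL}.
\end{enumerate}

\begin{prop}\label{prop:F3}
For every Weyl group element $v$, the minor $\Delta_{v\lambda,w_0\lambda}$ is a cluster monomial on $\cA$. Consequently (F3) holds with $k_0=1$.
\end{prop}

\begin{proof}
Choose a reduced word for $w_0$ that begins with a word for $v$. By (b) and (c),
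\[
\Delta_{v\lambda,w_0\lambda}=\prod_j\Delta_{v\omega_j,w_0\omega_j}^{\pr{\lambda,\alpha_j^\vee}}
\]
is a cluster monomial for the cluster structure of $w_0$.

Now extend our word for $w$ to a reduced word for $w_0$. The first $n$ variables of the resulting seed are $A_1,\dots,A_n$, and the $\hat y_k$ with $k^+\le n$ are unchanged. Let $S$ be the set of the remaining unfrozen indices, namely those with $k^+>n$. In this seed write $\Delta_{v\lambda,w_0\lambda}=A^mF(\hat y)$, where $F$ has constant term $1$.

This minor is a function on the big cell of $G/P$, so its expansion involves only $A_1,\dots,A_n$. Suppose a monomial of $F$ involved an index in $S$, and choose such an index $k$ with $k^+$ largest. That monomial would have a nonzero exponent of $A_{k^+}$, by \eqref{eq:yhat}. Distinct monomials in the $\hat y_k$ do not cancel, so this is impossible. Thus $F$ involves no index in $S$, and neither does the $F$-polynomial of any factor of the minor.

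By (d)--(f), these factors lie in a cluster reached without mutating in $S$. The mutations used are mutations of $\cA$, and they never involve a variable of index greater than $n$. This proves the first claim.

By \eqref{eq:omega}, the cluster monomials $\Delta_{v\lambda,w_0\lambda}/\prod_fA_f$ are the extremal weight vectors of $H^0(G/P,D)$. Their nonvanishing loci are the Weyl translates of the big cell, and these cover $G/P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flag}]
By Propositions~\ref{prop:F1}, \ref{prop:F2} and~\ref{prop:F3}, $G/P$ is a cluster Fano variety. Part (1) is Proposition~\ref{prop:polytope}. Part (2) is Corollary~\ref{cor:terminal}, since smooth varieties are terminal. A polynomial that admits all mutations of $W$ admits the cluster mutations in particular, so $W$ is rigid maximally mutable.
\end{proof}

\begin{example}\label{ex:g2}
Let $G$ be of type $G_2$ with $\alpha_1$ short, and let $G/P$ be the five dimensional quadric. For the word $(1,2,1,2,1)$,
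\[
\hat y_1=\frac{A_2}{A_3},\qquad \hat y_2=\frac{A_3^3}{A_1^3A_4},\qquad \hat y_3=\frac{A_1A_4}{A_2A_5}.
\]
The Schubert divisor has coordinates $(-1,-3,-2,-3,-1)$, and the mutations $1,3,2,1,2,1$ lead to a seed optimized for it. Pulling back its monomial and applying Lemma~\ref{lem:line} to the two frozen variables gives
\begin{multline*}
W=X_5(1+X_3+X_1X_3)+X_4(1+X_2)\\
+\frac{1+X_1\big(1+3X_2+3X_2^2(1+X_3)+X_2^3(1+X_3)^2\big)}{X_1X_2^3X_3^2X_4^3X_5}.
\end{multline*}
Four of the thirteen terms have coefficients $3,3,3,2$, so they are not vertices of $\Delta$. By Theorem~\ref{thm:flag}, these values and the vanishing of all further coefficients are forced by normalization and by the three mutations at $1$, $2$ and $3$.
\end{example}

\end{document}
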